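\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\cW{\mathcal W}
\newcommand\cM{\mathcal M}
\newcommand\cD{\mathcal D}
\newcommand\cH{\mathcal H}
\newcommand\cS{\mathcal S}
\newcommand\ep\varepsilon
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\Hess{Hess}
\DeclareMathOperator\spann{span}
\DeclareMathOperator\OMAX{OMAX}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{notation}[theo]{Notation}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exar}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Maximal matrix convex sets and universal operator systems of finite dimension}
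\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An operator system is universal in the sense of Kirchberg and Wassermann if its $C^*$-envelope equals its maximal $C^*$-algebra. We show that this happens in finite dimension, and for very familiar systems. Our main results are the following.
\begin{itemize}
\item The operator system of the maximal matrix convex set over any strictly convex body of dimension at least $3$ is universal. So is the system of separable matrices over $\C^{k\times k}$ for every $k\geq2$. There is also an example of dimension $3$, the least possible.
\item Each of these matrix convex sets is the matrix range of only one operator tuple up to approximate unitary equivalence.
\item The affine functions on a convex body fail the lifting property if the body is smooth of dimension at least $3$, or semialgebraic with a set of extreme points of dimension at least $2$.
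\item There are qubit-qudit states that stay entangled under a fixed amount of noise although all their compressions up to any prescribed dimension are separable.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of the results}

Let $K\subseteq\R^d$ be a convex body with $0$ in its interior. Let $\cS_K$ be the smallest operator system over the cone with base $K$, that is, the one whose positive elements are the separable ones. Its matrix states form the maximal matrix convex set $\cW$ over the polar body $K^\circ$. Its dual is the function system $A(K)$ of affine functions on $K$. Precise definitions follow in Section \ref{secnot}.
\begin{itemize}
\item If $K$ is smooth and $d\geq3$, then $\cS_K$ is universal (Theorem \ref{main}). Smooth means only that each boundary point has one supporting hyperplane, or equivalently that $K^\circ$ is strictly convex. The same conclusion holds if $d\geq3$ and $K$ has a single boundary point of positive curvature, or if $K$ is the convex hull of a closed connected analytic manifold of dimension at least $2$ (Theorem \ref{curved} and Corollary \ref{manifold}). This determines the $C^*$-envelopes of the smallest operator systems over the positive semidefinite and Lorentz cones. The regular pentagon gives a universal system of dimension $3$ (Example \ref{pentagon}).
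\item In all these cases any two operator tuples with matrix range $\cW$ are approximately unitarily equivalent, with no minimality assumption. Every point of $\cW$ is an approximate direct summand of a direct sum of boundary representations (Corollary \ref{unique}).
\item For these bodies, and for every semialgebraic body whose extreme points do not lie on a curve, the minimal matrix convex set over $K$ cannot be approximated uniformly by free spectrahedra. The system $\cS_K$ is not exact and $A(K)$ fails the lifting property (Theorem \ref{nonexact} and Corollary \ref{semialg}). The dimension bounds are sharp (Example \ref{sharp}).
\end{itemize}

\subsection{Motivation}

Among the $C^*$-algebras generated by a copy of an operator system there is a smallest one, the $C^*$-envelope \cite{Ham}, and a largest one, the maximal $C^*$-algebra \cite{KW}. They are the noncommutative analogues of the continuous functions on the closure of the extreme points of a compact convex set and of those on the whole set. Classically the two agree when the extreme points are dense, as in the Poulsen simplex. For a set with more than one point this requires infinite dimension.

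Kirchberg and Wassermann \cite{KW} constructed operator systems for which the two algebras agree and called them universal. Lupini \cite{Lu} identified their nuclear example with the system of the noncommutative Poulsen simplex; see also \cite{KS}. Humeniuk, Ramsey and Scherer \cite{HRS} recently obtained non-selfadjoint operator algebras with the analogous property. These examples are infinite-dimensional. To our knowledge it has been open whether any finite-dimensional operator system other than $\C$ is universal.

A second question concerns the separable system over $\C^{k\times k}$, called $\OMAX(\C^{k\times k})$ in \cite{PTT}. Its completely positive maps are the positive maps on $\C^{k\times k}$, so its $C^*$-envelope records the relations satisfied by the nonextendible positive maps of Woronowicz \cite{Wo}. The strongest result we know is due to Netzer \cite{N}. Answering a question from \cite{DN}, he shows that this system is not subhomogeneous for $k\geq2$, and likewise for Lorentz cones of dimension at least $4$. Thus compressions of bounded size cannot detect all entanglement. This leaves open whether they detect it approximately, which is the question of exactness (cf.\ \cite{PP}). We show that they do not, and that the nonextendible maps satisfy no relation beyond those of all unital positive maps.

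Non-exact systems of small dimension are known. Kavruk \cite{Ka1,Ka2} found a four-dimensional one from the free product of three groups of order two. Scherer \cite{Sc} constructed a three-dimensional one, and Harris \cite{Har} gave many more. These constructions start from a $C^*$-algebra with bad approximation properties and encode it in the system. Here the system is prescribed, and the obstruction comes from the local geometry of $K$.

Finally, a matrix range determines an operator tuple in general only under some minimality condition \cite{DDSS}. For instance, every compact matrix convex set has a smallest generating tuple up to approximate unitary equivalence \cite[Section 6.2]{Kr}. For our sets the smallest generator is also the largest.

\subsection{Notation and basic definitions}\label{secnot}

\begin{notation}
Hilbert spaces are complex and separable. Throughout, $d\geq2$ and $K\subseteq\R^d$ is compact and convex with $0$ in its interior. For $x\in\R^d$ put $\hat x=(1,x)\in\R^{d+1}$. A finite subset of $\R^d$ is in \textbf{general position} if any $d+1$ or fewer of its points are affinely independent.

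A \textbf{pencil} on $\cH$ is an affine map $F$ from $\R^d$ to the bounded Hermitian operators on $\cH$. We also view it as the linear map on $\R^{d+1}$ with $F(\hat x)=F(x)$. It is \textbf{positive} if $F\succeq0$ on $K$, \textbf{strictly positive} if $F\succeq cI$ on $K$ for some $c>0$, and \textbf{monic} if $F(0)=I$. The monic pencils are those of the form
\[
F_A(x)=I-\sum_{j=1}^d x_jA_j
\]
with a Hermitian tuple $A$. We put $\|F\|_K=\max_{x\in K}\|F(x)\|$.

Let $\cW$ be the set of Hermitian matrix tuples $A$ with $F_A$ positive, and let $\cW(k)$ consist of those of size $k$. Let $\cM$ be the matrix convex hull of $K$. It consists of the finite sums $\sum_i x_iP_i$ with $x_i\in K$, $P_i\succeq0$ and $\sum_iP_i=I$. The set $\cM_k$ consists of the matrix tuples all of whose compressions to subspaces of dimension at most $k$ lie in $\cM$. A matrix tuple $B$ defines the \textbf{free spectrahedron} $\cD_B=\{X\mid\sum_jB_j\otimes X_j\preceq I\}$. The \textbf{free polar} of a set $\mathcal C$ of matrix tuples is $\mathcal C^\circ=\bigcap_{B\in\mathcal C}\cD_B$. The \textbf{matrix range} $W(T)$ of a Hermitian operator tuple $T$ is the set of its images under unital completely positive maps into matrix algebras. Thus $F_T$ is positive if and only if $W(T)\subseteq\cW$.

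Let $s$ be the direct sum of a countable dense subset of $\cW$, and put $\cS_K=\spann\{I,s_1,\dots,s_d\}$. This is the smallest operator system over the cone with base $K$ \cite{FNT,PTT}. Its unital complete order embeddings are the maps $s\mapsto T$ with $W(T)=\cW$. The maximal $C^*$-algebra $C^*_{\max}(\cS_K)$ is the universal unital $C^*$-algebra of a Hermitian tuple $A$ with $F_A$ positive. The system $\cS_K$ is \textbf{universal} if the canonical map from this algebra onto the $C^*$-envelope is injective. Equivalently,
\begin{equation}\label{univdef}
\|p(A)\|\leq\|p(T)\|
\end{equation}
for all noncommutative polynomials $p$ and all operator tuples $A,T$ with $W(A)\subseteq W(T)=\cW$.

A finite-dimensional operator system $\cS$ is \textbf{exact} \cite{KPTT} if the canonical map
\[
(\cS\otimes_{\min}\mathfrak B)/(\cS\otimes\mathfrak J)\to\cS\otimes_{\min}(\mathfrak B/\mathfrak J)
\]
is a complete order isomorphism for every unital $C^*$-algebra $\mathfrak B$ and every closed ideal $\mathfrak J$. It has the \textbf{lifting property} if every unital completely positive map $\cS\to\mathfrak B/\mathfrak J$ lifts to such a map $\cS\to\mathfrak B$.
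\end{notation}

\subsection{Content of the paper and reader's guide}

Section \ref{seccontact} contains all the operator theory. It reduces our theorems to finding one positive matrix pencil with many independent zeros. Sections \ref{seccurved} and \ref{secsmooth} construct such pencils, first for bodies with a curved point and then for smooth bodies without one. Section \ref{secex} gives examples. A reader who only wants to see one finite-dimensional universal system can go from Theorem \ref{universal} directly to Example \ref{pentagon}.

\subsection{Known facts}

We use the following results. For classical convexity we refer to \cite{Sch} and for semialgebraic sets to \cite{BCR}.

\begin{proposition}\label{facts}\
\begin{enumerate}[(a)]
\item (\cite{A1}, \cite[Section 5]{DDSS}, with the theorems of Arveson and Stinespring) If $W(A)\subseteq W(T)$, then $A=J^*\pi(T)J$ for a unital representation $\pi$ of $C^*(I,T)$ and an isometry $J$. If $T$ is a matrix tuple, one can take $\pi(T)=T\otimes I$.
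\item (\cite{EW}, \cite[Section 4]{HKM}) We have $\cM^\circ=\cW$ and $\cW^\circ=\cM$. If $\cD_B$ is bounded, then $\cD_B^\circ=W(B)$.
\item \cite[Section 3]{Kr} We have $\cM_k=\bigcap_{A\in\cW(k)}\cD_A$.
\item (\cite{PTT}, \cite{Ka1}) The dual of $\cS_K$ is $A(K)\subseteq C(K)$. A finite-dimensional operator system is exact if and only if its dual has the lifting property.
\item (\cite{Wa}, \cite[Section 3.7]{BO}) The full $C^*$-algebra $C^*(\mathbb F_2)$ of the free group is not exact. Hence no faithful representation of it is a pointwise norm limit of completely positive maps that factor completely positively through matrix algebras.
\end{enumerate}
\end{proposition}

\section{Contact systems and rigid dilations}\label{seccontact}

If a positive pencil satisfies $\Phi(x)w=0$ with $x\in K$, then so does every positive dilation of it. Woronowicz \cite{Wo} used the span of the vectors $\hat x\otimes w$ to show that certain positive maps have only trivial dilations; see also \cite{N}. We use a linear relation between these vectors instead. When $\Phi$ is weakly coupled to an arbitrary pencil $L$, the relation turns into a constraint on the dilations of $L$.

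\subsection{The coupling lemma}

\begin{definition}
A \textbf{contact system} for $K$ consists of a positive pencil $\Phi$ on $\C^n$ with $\dim\ker\Phi(x)\leq1$ for all $x\in K$, distinct points $x_1,\dots,x_N\in K$, and unit vectors $w_i\in\ker\Phi(x_i)$, subject to two conditions.
\begin{enumerate}
\item[(C1)] The tensors $\hat x_i\otimes w_iw_i^*$ are linearly independent.
\item[(C2)] There is a pencil $\Theta$ on $\C^n$ such that $w_i^*\Theta(x_i)w_i=0$ for all $i$, and $w^*\Theta(x)w>0$ whenever $x\in K\setminus\{x_1,\dots,x_N\}$ and $0\neq w\in\ker\Phi(x)$.
\end{enumerate}
A \textbf{circuit} is a minimal set of indices for which the vectors $\hat x_i\otimes w_i\in\C^{d+1}\otimes\C^n$ are linearly dependent. It is \textbf{full} if its points $x_i$ affinely span $\R^d$.
\end{definition}

Condition (C2) holds with $\Theta=0$ if $\Phi$ is invertible at all other points of $K$. Together the two conditions make the $\hat x_i\otimes w_iw_i^*$ generate a simplicial face of the separable cone. For bipartite states such faces are studied in \cite{HK}.

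\begin{rem}\label{count}
The points of a circuit are affinely dependent: apply $I\otimes w_l^*$ to the linear relation, where $l$ is any index of the circuit. Consequently, if $N>(d+1)n$, there is a circuit, and if the $x_i$ are in general position, every circuit is full.

Each $x_i$ is an extreme point of $K$. Indeed, suppose it were the midpoint of a segment in $K$. The nonnegative affine function $w_i^*\Phi w_i$ would vanish on the segment, so $\Phi w_i=0$ there. By (C2) the function $w_i^*\Theta w_i$ would then be nonnegative on the segment and hence vanish on it, contradicting (C2). So no three of the $x_i$ are collinear, and the affine hull of a circuit has dimension at least $2$.
\end{rem}

\begin{lemma}\label{coupling} (Coupling lemma)
Let $x_0,\dots,x_q$ be the points of a circuit of a contact system, after renumbering. Let $L$ be a strictly positive pencil on $\cH$ and let $\eta>0$. Then there are a monic positive pencil $F$ on $\cH_1=\cH^{1+nq}$, an operator $\iota:\cH\to\cH_1$ with $\iota^*F\iota=L$, and $\delta>0$ with the following property.

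Whenever $F'$ is a positive pencil on $\cH'$ and $J:\cH_1\to\cH'$ is an isometry with $\|J^*F'J-F\|_K\leq\delta$, the operators $U_i=F'(x_i)J\iota L(x_i)^{-1}$ satisfy
\begin{equation}\label{rigid}
U_j-U_0=\sum_{i=0}^qF'(x_i)^{1/2}Y_{ij}\qquad(j=1,\dots,q)
\end{equation}
for some operators $Y_{ij}$ of norm at most $\eta$.
\end{lemma}

\begin{proof}
Write $\sum_{i=0}^qc_i\hat x_i\otimes w_i=0$ with $0<|c_i|\leq1$. Linear forms on $\C^{d+1}\otimes\C^n$ correspond to affine maps $\R^d\to\C^{1\times n}$. The vectors with $i\geq1$ are independent, so there are such affine maps $G_1,\dots,G_q$ with
\begin{equation}\label{dual}
c_iG_j(x_i)w_i=\delta_{ij}\quad(1\leq i\leq q),\qquad\text{and hence}\qquad c_0G_j(x_0)w_0=-1.
\end{equation}
Put $\mathcal K=\C^q\otimes\cH$ and define $G(x):\C^n\otimes\mathcal K\to\cH$ by $G(x)(w\otimes e_j\otimes\xi)=(G_j(x)w)\xi$. Let $R=G^*L^{-1}G$, a continuous function on $K$. For $w\in\C^n$ we also write $w$ for the operator $\mathcal K\to\C^n\otimes\mathcal K$, $\xi\mapsto w\otimes\xi$.

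\emph{Step 1: We compensate $R$ at the contact points.} By (C1) there is for each of the $N$ contact points a pencil $\Psi_i$ on $\C^n$ with $w_l^*\Psi_i(x_l)w_l=\delta_{il}$ for all $l$. The pencil $\Psi=\sum_i\Psi_i\otimes w_i^*R(x_i)w_i$ satisfies $w_l^*(\Psi-R)(x_l)w_l=0$ for all $l$. Put $\tau=\eta^2/2$ and
\[
M=\Psi-R+\tau I+C\,\Theta\otimes I,
\]
with $C>0$ to be chosen. Then $w_l^*M(x_l)w_l=\tau I$ for all $l$.

The set of pairs $(x,w)$ with $x\in K$, $\|w\|=1$ and $\Phi(x)w=0$ is compact. Near the pairs with $x\in\{x_l\}$ we have $w^*(\Psi-R)(x)w\succeq-\frac\tau2I$. On the rest of this set, $w^*\Theta(x)w$ has a positive lower bound by (C2). So for large $C$ we have $w^*M(x)w\succeq\frac\tau2I$ on the whole set.

\emph{Step 2: For small $t>0$ the function $\Phi\otimes I+tM$ is positive and invertible on $K$.} There are $c>0$ and a neighborhood $O$ in $K$ of the zero set of $\det\Phi$ with the following property. For $x\in O$, if $w$ is a unit eigenvector for the least eigenvalue of $\Phi(x)$, then $w^*M(x)w\succeq\frac\tau3I$ and $\Phi(x)\succeq cI$ on $w^\perp$. For $\xi\in w\otimes\mathcal K$ and $\zeta\in w^\perp\otimes\mathcal K$, the quadratic form of $\Phi(x)\otimes I+tM(x)$ at $\xi+\zeta$ is therefore at least
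\[
c\|\zeta\|^2+t\Big(\frac\tau3\|\xi\|^2-2\|M\|_K\|\xi\|\|\zeta\|-\|M\|_K\|\zeta\|^2\Big).
\]
This is positive definite in $(\|\xi\|,\|\zeta\|)$ for small $t$. On $K\setminus O$ the pencil $\Phi$ has a positive lower bound. This proves the claim. Fix such a $t$.

\emph{Step 3: We define $F$.} The function $M+R$ is affine, so
\[
F_1=\begin{pmatrix}L&\sqrt t\,G\\ \sqrt t\,G^*&\Phi\otimes I+t(M+R)\end{pmatrix}
\]
is a pencil on $\cH_1=\cH\oplus(\C^n\otimes\mathcal K)$. The Schur complement of $L$ is $\Phi\otimes I+tM$. Hence $F_1$ is strictly positive. The operators
\[
y_i=\begin{pmatrix}-\sqrt t\,L(x_i)^{-1}G(x_i)w_i\\ w_i\end{pmatrix}:\mathcal K\to\cH_1
\]
satisfy $y_i^*F_1(x_i)y_i=w_i^*(\Phi\otimes I+tM)(x_i)w_i=t\tau I$. Put $E=F_1(0)^{1/2}$, $F=E^{-1}F_1E^{-1}$ and $\iota=E|_\cH$. Choose $\delta>0$ with $\delta\|Ey_i\|^2\leq t\tau$ for $i=0,\dots,q$.

\emph{Step 4: We prove \eqref{rigid}.} For $F'$ and $J$ as in the statement we have
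\[
\|F'(x_i)^{1/2}JEy_i\|^2\leq t\tau+\delta\|Ey_i\|^2\leq t\eta^2.
\]
The expression $F'(x)JE\binom0w$ depends linearly on $\hat x\otimes w$. So the second components of the $y_i$ cancel in the following sum:
\[
\sum_{i=0}^qc_iF'(x_i)JEy_i=-\sqrt t\sum_{i=0}^qc_iU_iG(x_i)w_i.
\]
Restrict this identity to $e_j\otimes\cH\subseteq\mathcal K$. By \eqref{dual} the right side becomes $-\sqrt t\,(U_j-U_0)$. Thus \eqref{rigid} holds with $Y_{ij}$ the restriction of $-t^{-1/2}c_iF'(x_i)^{1/2}JEy_i$ to $e_j\otimes\cH$.
\end{proof}

In the next two subsections $O(\eta)$ denotes an operator whose norm is at most $\eta$ times a constant independent of $\eta$.

\subsection{Universality}

\begin{theo}\label{universal} (Criterion for universality)
If $K$ has a contact system with a full circuit, then $\cS_K$ is universal.
\end{theo}

\begin{proof}
Let $W(A)\subseteq W(T)=\cW$ and $0<r<1$. The monic pencil $L=F_{rA}$ is strictly positive. Given $\eta>0$, take $F$ and $\iota$ from Lemma \ref{coupling}. Since $F$ and $L$ are monic, $\iota$ is an isometry. By Proposition \ref{facts}(a) we have $F=J^*F'J$ with $F'=F_{\pi(T)}$ and an isometry $J$. Note that $\|F'\|_K\leq\|F_T\|_K$. For the isometry $V=J\iota$, equation \eqref{rigid} gives
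\[
F'(x_i)V=U_0L(x_i)+O(\eta)\qquad(i=0,\dots,q).
\]
The $\hat x_i$ span $\R^{d+1}$, so the same estimate holds at each standard basis vector of $\R^{d+1}$. At $\hat0$ it reads $V=U_0+O(\eta)$. At the other basis vectors it then gives $\pi(T_j)V=V\,rA_j+O(\eta)$. Hence $p(\pi(T))V=Vp(rA)+O(\eta)$ for every fixed polynomial $p$. Letting $\eta\to0$ and then $r\to1$ yields \eqref{univdef}.
\end{proof}

\begin{cor}\label{unique} (Uniqueness of the generator)
Let $\cS_K$ be universal.
\begin{enumerate}[(a)]
\item The $C^*$-envelope of $\cS_K$ has no projections other than $0$ and $1$.
\item Any two Hermitian operator tuples with matrix range $\cW$ are approximately unitarily equivalent.
\item There is a direct sum of boundary representations $s\mapsto T$ such that $T$ is approximately unitarily equivalent to $T\oplus A$ for every operator tuple $A$ with $F_A$ positive.
\end{enumerate}
\end{cor}

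\begin{proof}
(a) Multiplying the generators by $r\in[0,1]$ defines a pointwise norm continuous path of endomorphisms of $C^*_{\max}(\cS_K)$. So each projection is homotopic to a scalar projection, and hence equal to it.

(b) Both tuples define faithful unital representations of $C^*_{\max}(\cS_K)$. This algebra is not $\C$, so by (a) they act on infinite-dimensional spaces and their images contain no nonzero compact operator. Two such representations are approximately unitarily equivalent by Voiculescu's theorem \cite[Section II.5]{Da}.

(c) By \cite{A2} some countable direct sum of boundary representations is a complete order embedding $s\mapsto T$. Apply (b) to $T$ and $T\oplus A$.
\end{proof}

\subsection{Failure of exactness}

Here the circuit need not be full. The passage from (b) to (c) below follows the description of exactness by matrix ranges due to Passer and Paulsen \cite{PP}.

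\begin{theo}\label{nonexact} (Criterion for non-exactness)
If $K$ has a contact system with a circuit, then the following statements hold.
\begin{enumerate}[(a)]
\item There is $\ep>0$ such that no matrix tuple $B$ satisfies $\cM\subseteq\cD_B\subseteq(1+\ep)\cM$.
\item There is $\ep>0$ such that $\cM_k\not\subseteq(1+\ep)\cM$ for all $k\in\N$.
\item The system $\cS_K$ is not exact, and $A(K)$ fails the lifting property.
\end{enumerate}
\end{theo}

\begin{proof}
(a) Let $x_*$ be the barycenter of the points $x_0,\dots,x_q$ of the circuit. By Remark \ref{count} there are orthonormal vectors $v_1,v_2$ parallel to their affine hull. Represent $C^*(\mathbb F_2)$ faithfully on $\cH$ and write its two generators as $\exp(\mathrm ia_1)$ and $\exp(\mathrm ia_2)$ with bounded Hermitian $a_j$. For small $\sigma>0$ the pencil
\[
L(x)=I+\sigma\langle x-x_*,v_1\rangle a_1+\sigma\langle x-x_*,v_2\rangle a_2
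\]
is strictly positive. Given $\eta>0$, take $F=F_A$, $\iota$ and $\delta$ from Lemma \ref{coupling}. Decrease $\delta$ so that $\delta\|\iota\|^2\leq\eta$.

Assume that (a) fails. For each $\ep>0$, Proposition \ref{facts}(b) then gives $B\in\cW$ with $(1+\ep)^{-1}\cW\subseteq W(B)$. Hence $(1+\ep)^{-1}A=J^*(B\otimes I)J$ for an isometry $J$. For small $\ep$ the lemma therefore applies to $F'=F_B\otimes I$.

Put $D=F_B(x_*)^{1/2}$, let $D^+$ be its pseudoinverse, and define $P=D^+F_BD^+$. From $0\preceq F_B(x_i)\preceq(q+1)D^2$ we obtain
\[
\|D^+F_B(x_i)^{1/2}\|^2\leq q+1,\qquad P(x_i)D=D^+F_B(x_i).
\]
The operator $V=(D\otimes I)J\iota$ satisfies $V^*V=L(x_*)+O(\eta)=I+O(\eta)$. Multiply \eqref{rigid} by $D^+\otimes I$ and put $U=(D^+\otimes I)U_0$. This gives
\[
(P(x_i)\otimes I)V=UL(x_i)+O(\eta)\qquad(i=0,\dots,q).
\]
Since $P(x_*)D=D$, averaging over $i$ yields $V=U+O(\eta)$. The vectors $(0,v_j)$ are linear combinations of the $\hat x_i$. So the Hermitian matrices $b_j=\sigma^{-1}P(0,v_j)$ are bounded independently of $\eta$ and satisfy
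\[
(b_j\otimes I)V=Va_j+O(\eta)\qquad(j=1,2).
\]
Let $\varphi_\eta$ be the matrix representation of $C^*(\mathbb F_2)$ sending the generators to $\exp(\mathrm ib_1)$ and $\exp(\mathrm ib_2)$. For each group element $g$ we get $V^*(\varphi_\eta(g)\otimes I)V=g+O(\eta)$. These completely positive maps are uniformly bounded as $\eta\to0$, so they converge pointwise in norm to the given representation. This contradicts Proposition \ref{facts}(e).

(b) Suppose $\cM_k\subseteq(1+\ep)\cM$. The set $\cW(k)$ is a convex body with $0$ in its interior. So it has a finite subset whose convex hull contains $(1+\ep)^{-1}\cW(k)$. Let $B$ be the direct sum of this subset. Proposition \ref{facts}(c) gives $\cM\subseteq\cD_B\subseteq(1+\ep)\cM_k\subseteq(1+\ep)^2\cM$. For small $\ep$ this contradicts (a).

(c) Take $\ep$ from (b) and choose $X^{(k)}\in\cM_k\setminus(1+\ep)\cM$, say of size $n_k$. These tuples lie in $\cM_1$ and are therefore uniformly bounded. Let $\mathfrak B=\prod_k\C^{n_k\times n_k}$, let $\mathfrak J$ be the ideal of null sequences, and let $X$ be the class of $(X^{(k)})_k$ in $\mathfrak B/\mathfrak J$. For each $A\in\cW$ we have $X^{(k)}\in\cD_A$ for all large $k$. Hence $1-\sum_js_j\otimes X_j$ is positive in $\cS_K\otimes_{\min}(\mathfrak B/\mathfrak J)$.

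If $\cS_K$ were exact, the element $(1+\frac\ep2)1-\sum_js_j\otimes(X_j^{(k)})_k$ would differ from a positive one by an element of $\cS_K\otimes\mathfrak J$. Then $\sum_js_j\otimes X^{(k)}_j\preceq(1+\ep)I$ for large $k$. This means $X^{(k)}\in(1+\ep)\cW^\circ=(1+\ep)\cM$, a contradiction. The claim about $A(K)$ follows from Proposition \ref{facts}(d).
\end{proof}

\section{Bodies with a curved point}\label{seccurved}

By Remark \ref{count} we need positive pencils whose number of isolated zeros is large compared to their size. We first construct one for a paraboloid. Then we transfer it to $K$ by blowing up a curved boundary point, a device that goes back to Benz\'ecri \cite{Be}.

\subsection{A pencil with quadratically many zeros}

Fix $e\geq2$ and $m\geq2$, and put $n=2m-1$ and $N=m(m-1)$. For a pencil $Q$ on $\C^n$ in $e$ variables, let $\psi_Q(v)$ denote the largest eigenvalue of $Q(v)$.

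\begin{lemma}\label{model} (Crossing circles)
There are a pencil $P$ on $\C^n$ in $e$ variables and distinct points $v^0_1,\dots,v^0_N\in\R^e$ with the following properties.
\begin{enumerate}[(a)]
\item We have $\psi_P(v)\leq|v|^2$, with equality exactly at the $v_i^0$.
\item The eigenvalue $\psi_P(v_i^0)$ is simple, and $\Hess\psi_P(v_i^0)\prec2I$.
\item The $N$ corresponding eigenprojections are linearly independent.
\item The map $Q\mapsto(\psi_Q(v_i^0),\nabla\psi_Q(v_i^0))_{i=1}^N$ is a submersion at $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=(\zeta,v'')\in\C\times\R^{e-2}$. For $k=1,\dots,m$ put $\zeta_k=\zeta-k/m$ and
\[
A_k(\zeta)=\begin{pmatrix}1+|\zeta_k|^2&-2\overline{\zeta_k}\\-2\zeta_k&1+|\zeta_k|^2\end{pmatrix}.
\]
The eigenvalues are $(1\pm|\zeta_k|)^2$. For $\zeta_k\neq0$ the smaller one has the eigenvector $\omega_k=(1,\zeta_k/|\zeta_k|)$. So $A_k$ is singular exactly on the circle $\Gamma_k=\{|\zeta_k|=1\}$. Any two of these circles cross transversally in two points. No three have a common point, since the centers are collinear. Let the $v_i^0$ be the $N$ crossing points, with $v''=0$.

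Compress $\bigoplus_kA_k(\zeta)$ to the hyperplane of all $(\xi^{1},\dots,\xi^{m})\in(\C^2)^m$ for which the first coordinates of the $\xi^{k}$ sum to zero. The result has the form $|\zeta|^2I-P(\zeta)$ with $P$ affine. Put $P(v)=P(\zeta)$. Since each $\omega_k$ has first coordinate $1$, the compression is singular exactly when $\zeta$ lies on two circles $\Gamma_k$ and $\Gamma_l$. Its kernel is then spanned by the vector with $\omega_k$ in block $k$ and $-\omega_l$ in block $l$. This proves (a) and the simplicity in (b).

Near $v_i^0\in\Gamma_k\cap\Gamma_l$ let $\lambda(\zeta)$ be the least eigenvalue of the compression, and let $w(\zeta)=(w^1,\dots,w^m)$ be a smooth unit eigenvector. There we have $\|w^k\|^2,\|w^l\|^2\geq\frac14$. By transversality,
\[
|v|^2-\psi_P(v)=\lambda(\zeta)+|v''|^2\geq\tfrac14(1-|\zeta_k|)^2+\tfrac14(1-|\zeta_l|)^2+|v''|^2\geq c|v-v_i^0|^2
\]
for some $c>0$. This completes (b).

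The eigenvalue equation says that $(A_j-\lambda I)w^j=(\mu,0)$ for all $j$, with a common $\mu=\mu(\zeta)$. Pairing the $k$-th equation with $\omega_k$ gives $\mu=((1-|\zeta_k|)^2-\lambda)\,\omega_k^*w^k=O(|v-v_i^0|^2)$. For $j\neq k,l$ the matrix $A_j$ is invertible at $v_i^0$. Hence
\begin{equation}\label{flat}
w^j=O(|v-v_i^0|^2)\qquad(j\neq k,l).
\end{equation}

Let $v^0_{i'}$ be the other point of $\Gamma_k\cap\Gamma_l$. The vectors $\omega_k$ at $v^0_i$ and $v^0_{i'}$ are not parallel, and the same holds for $\omega_l$. So there are linear forms $\alpha,\beta$ on $\C^2$ such that $\alpha(w^k)$ and $\beta(w^l)$ equal $1$ at $v_i^0$ and vanish at $v^0_{i'}$. Let $E_i$ be the Hermitian operator on the hyperplane with quadratic form $\operatorname{Re}\big(\alpha(\xi^k)\overline{\beta(\xi^l)}\big)$, and put $\chi_i=w^*E_iw$ near each crossing point. Then $\chi_i(v_i^0)=1$. At $v^0_{i'}$ the function $\chi_i$ vanishes to second order, because both factors vanish. At every further crossing point it vanishes to second order by \eqref{flat}. This proves (c).

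For an affine function $g:\R^e\to\R$, the derivative of $Q\mapsto\psi_Q$ at $P$ in the direction $gE_i$ is $g\chi_i$. The value and gradient of $g\chi_i$ can be prescribed at $v_i^0$, and they vanish at all other crossing points. This proves (d).
\end{proof}

By (b) we can fix $\kappa>0$, disjoint closed balls $\Omega_i$ centered at the $v_i^0$, and a bounded neighborhood $\mathcal N$ of $P$ with the following property. For all $Q\in\mathcal N$, the eigenvalue $\psi_Q$ is simple on each $\Omega_i$ and satisfies $\Hess\psi_Q\prec2(1-\kappa)I$ there.

\begin{lemma}\label{stable}
For sufficiently small $\theta>0$ the following holds. Let $f:\R^e\to[0,\infty]$ be convex with $f(0)=0$ and $\big|f(v)-|v|^2\big|\leq\theta$ for $|v|\leq1/\theta$. Let $|v_i-v_i^0|\leq\theta$, and let $v_i'$ be a minimizer of
\[
f(v)-|v|^2+\kappa|v-v_i|^2
\]
on $\Omega_i$. Then there is a pencil $Q$ on $\C^n$ such that $\psi_Q\leq f$, with equality exactly at $v_1',\dots,v_N'$. At these points $\psi_Q$ is simple, and the eigenprojections are linearly independent.
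\end{lemma}

\begin{proof}
All limits refer to $\theta\to0$ and are uniform in the data. Let $\mu_i$ be the minimal value. Then $|\mu_i|\leq\theta$ and $\kappa|v_i'-v_i|^2\leq2\theta$. The quadratic polynomial
\[
q_i(v)=|v|^2-\kappa|v-v_i|^2+\mu_i
\]
satisfies $q_i\leq f$ on $\Omega_i$, with equality at $v_i'$. We have $v_i'\to v_i^0$, and the value and gradient of $q_i$ at $v_i'$ tend to $|v_i^0|^2=\psi_P(v_i^0)$ and $2v_i^0=\nabla\psi_P(v_i^0)$. By Lemma \ref{model}(d) and the implicit function theorem there are pencils $Q\to P$ such that $\psi_Q$ and $q_i$ have the same value and gradient at $v_i'$ for all $i$. The function $q_i-\psi_Q$ is strictly convex on $\Omega_i$. Hence $\psi_Q<f$ on $\Omega_i\setminus\{v_i'\}$.

Choose $C>0$ with $\psi_Q(v)\leq C(1+|v|)$ for all $Q\in\mathcal N$, and put $R=4C+1$. For small $\theta$ we have $f\geq R^2/2$ on the sphere of radius $R$. By convexity $f(v)\geq R|v|/2>\psi_Q(v)$ for $|v|\geq R$. On $\{|v|\leq R\}\setminus\bigcup_i\Omega_i$ the function $|v|^2-\psi_P(v)$ has a positive lower bound, so $f>\psi_Q$ there for small $\theta$. The independence of the eigenprojections follows from Lemma \ref{model}(c) by continuity.
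\end{proof}

\subsection{Transfer to a convex body}

\begin{definition}
We call $K$ \textbf{$e$-curved} if there is an affine map $(u,z):\R^d\to\R^e\times\R$ for which the convex function
\[
f(v)=\min\{z(x)\mid x\in K,\ u(x)=v\},\qquad\min\emptyset=\infty,
\]
satisfies $f(v)=|v|^2+o(|v|^2)$ as $v\to0$.
\end{definition}

In particular, $K$ is $(d-1)$-curved if its boundary has a second order expansion with positive Gauss curvature at one point.

\begin{theo}\label{curved}
Let $K$ be $e$-curved with $e\geq2$. Then $K$ has a contact system with a circuit, so the conclusions of Theorem \ref{nonexact} hold. If $e=d-1$, the circuit can be chosen full, so $\cS_K$ is universal.
\end{theo}

\begin{proof}
Choose $m$ with $N=m(m-1)>(d+1)(2m-1)=(d+1)n$. Replacing $(u,z)$ by $(u/\rho,z/\rho^2)$ replaces $f$ by $f_\rho(v)=f(\rho v)/\rho^2$, which tends to $|v|^2$ locally uniformly as $\rho\to0$. For small $\rho$, Lemma \ref{stable} applies to $f_\rho$ and gives $Q$. The pencil
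\[
\Phi(x)=\rho^{-2}z(x)I-Q(\rho^{-1}u(x))
\]
is positive. It is singular exactly on the nonempty compact convex sets
\[
K_i=\{x\in K\mid u(x)=\rho v_i',\ z(x)=f(\rho v_i')\}.
\]
On $K_i$ its kernel is spanned by a fixed unit vector $w_i$. The $w_iw_i^*$ are independent, so there are Hermitian matrices $E_i$ with $w_l^*E_iw_l=\delta_{il}$. Let $x_i$ be an exposed point of $K_i$, and let $\ell_i$ be affine with $\ell_i(x_i)=0$ and $\ell_i>0$ on $K_i\setminus\{x_i\}$. Then (C1) holds, and (C2) holds with $\Theta=\sum_i\ell_iE_i$. By Remark \ref{count} there is a circuit.

Now let $e=d-1$. The graph of $f$ lies in no hyperplane, so $(u,z)$ is an affine isomorphism. Choose the $v_i$ in Lemma \ref{stable} so that the points $(v_i,|v_i|^2)$ are in general position. As $\rho\to0$ we have $v_i'\to v_i$, so the rescaled coordinates $(v_i',f_\rho(v_i'))$ of the $x_i$ tend to these points. Thus the $x_i$ are in general position for small $\rho$, and the circuit is full.
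\end{proof}

\begin{cor}\label{manifold}
Let $K$ be the convex hull of a compact $C^2$ submanifold $X\subseteq\R^d$ without boundary, of dimension $e\geq2$. Then the conclusions of Theorem \ref{nonexact} hold. If $X$ is connected and real analytic, then $\cS_K$ is also universal.
\end{cor}

\begin{proof}
Let $p\in X$ have maximal norm and put $z(x)=\langle p,p-x\rangle$. Then $z(x)\geq\frac12|x-p|^2$ on $X$. Let $u$ be the orthogonal projection onto the tangent space at $p$, with $u(p)=0$. Near $p$ the restriction $u|_X$ has a $C^2$ inverse $\gamma$. After a linear change of $u$ we have $g(v):=z(\gamma(v))=|v|^2+o(|v|^2)$.

For small $v$ the affine function $z-g(v)-\langle\nabla g(v),u-v\rangle$ is nonnegative on $X$ and vanishes only at $\gamma(v)$. Near $p$ this follows from the strict convexity of $g$, and elsewhere from a positive lower bound for $z$. Hence $f=g$ near $0$, and the minimum defining $f(v)$ is attained only at $\gamma(v)$. So $K$ is $e$-curved, and in the proof of Theorem \ref{curved} we have $x_i=\gamma(\rho v_i')$.

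Moreover $f_\rho\to|v|^2$ locally in $C^2$. For small $\rho$ the functions minimized in Lemma \ref{stable} are therefore strictly convex on $\Omega_i$. Any point $v_i'$ with $|v_i'-v_i^0|<\theta/2$ is then the minimizer for the admissible choice $v_i=v_i'+(\nabla f_\rho(v_i')-2v_i')/(2\kappa)$. So the $x_i$ can be chosen independently in nonempty open subsets of $X$. If $X$ is connected and analytic, every hyperplane meets $X$ in a nowhere dense set, because $K$ has interior points. We can then choose the $x_i$ one after another in general position. Remark \ref{count} and Theorem \ref{universal} finish the proof.
\end{proof}

\begin{cor}\label{semialg}
Let $K$ be semialgebraic, and suppose that its set of extreme points has dimension at least $2$. Then the conclusions of Theorem \ref{nonexact} hold.
\end{cor}

\begin{proof}
The support function $h$ of $K$ is semialgebraic, so it is $C^2$ on a dense open semialgebraic set $O\subseteq\R^d$. If $y$ exposes the point $x$, then $\nabla h(y')\to x$ as $y'\to y$ in $O$. By the theorem of Straszewicz, the closure of $\nabla h(O)$ thus contains all extreme points. So $\nabla h(O)$ has dimension at least $2$, and $\Hess h(y_0)$ has rank at least $2$ for some $y_0\in O$.

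Choose $y_1,y_2$ with $\langle\Hess h(y_0)y_a,y_b\rangle=\frac12\delta_{ab}$. Put $p=\nabla h(y_0)$, $u_a(x)=\langle y_a,x-p\rangle$ and $z(x)=\langle y_0,p-x\rangle$. The Legendre transform of the resulting closed convex function $f$ is
\[
f^*(t)=h(y_0+t_1y_1+t_2y_2)-\langle y_0+t_1y_1+t_2y_2,p\rangle=\tfrac14|t|^2+o(|t|^2).
\]
So $f_\rho^*\to\frac14|t|^2$ locally uniformly. By continuity of the Legendre transform \cite[Theorems 7.17 and 11.34]{RW}, $f_\rho\to|v|^2$ locally uniformly. Hence $K$ is $2$-curved.
\end{proof}

\section{Smooth bodies}\label{secsmooth}

A smooth convex body need not have any point of positive finite curvature. In that case one point of contact can be split into arbitrarily many by a small perturbation. We prove this for scalar functions first, and then realize the perturbed functions as Schur complements of one pencil.

\subsection{Splitting a point of contact}

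\begin{lemma}\label{split} (Splitting lemma)
Let $K$ be smooth and not $(d-1)$-curved. Let $g$ be a $C^\infty$ function with negative definite Hessian on a closed ball $\Omega$. Suppose that $g\geq0$ on $K\cap\Omega$, with a zero $p\in K$ in the interior of $\Omega$. Let $Y\subseteq\R^d$ be finite and in general position, and let $\nu,k\in\N$.

Then there are $C^\infty$ functions arbitrarily close to $g$ in $C^k(\Omega)$ that are nonnegative on $K\cap\Omega$ and vanish on a set $Z\subseteq K\setminus Y$ of $\nu$ points. The set $Z$ can be taken arbitrarily close to $p$ and such that $Y\cup Z$ is in general position.
\end{lemma}

\begin{proof}
We may assume $k\geq2$. We make finitely many arbitrarily small modifications and keep calling the function $g$. By adding a small multiple of $\prod_{z\in Z}|x-z|^2$, we can always arrange that a chosen finite set $Z$ of zeros is the whole zero set in $K\cap\Omega$.

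Fix such a zero $z$ and a small closed ball $\Omega'$ around it. For $y\in\R^d$ let $\mu(y)$ be the minimum of $g(x)-\langle y,x-z\rangle$ on $K\cap\Omega'$, and let $Z(y)$ be the set of minimizers. As $y\to0$, we have $\mu(y)\to0$ and $Z(y)$ shrinks to $z$. Let $\chi$ be a cutoff function that equals $1$ on $\Omega'$ and whose support contains no other zero. For small $y$, subtracting $\chi(x)(\langle y,x-z\rangle+\mu(y))$ keeps $g$ nonnegative on $K\cap\Omega$ and replaces the zero $z$ by the set $Z(y)$. It therefore suffices to prove two claims.
\begin{enumerate}
\item[(1)] There are arbitrarily small $y$ for which $Z(y)$ has more than one point.
\item[(2)] Given finitely many hyperplanes, there are arbitrarily small $y$ for which $Z(y)$ meets none of them.
\end{enumerate}
Indeed, repeated use of (1) produces $\nu$ zeros, and (2) moves them one at a time into general position.

For small $y$ and $x\in Z(y)$, the point $x$ is interior to $\Omega'$. Strong concavity gives $c>0$ with
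\begin{equation}\label{ball}
\langle\nabla g(x)-y,x'-x\rangle\geq c|x'-x|^2\qquad(x'\in K\cap\Omega').
\end{equation}
So $\nabla g(x)-y$ is a nonzero normal vector of $K$ at $x$, and the supporting hyperplane at $x$ meets $K$ only in $x$. Since $K$ is smooth, we conclude:
\begin{equation}\label{normal}
\text{if }x\in Z(y)\cap Z(y'),\text{ then }y-y'\text{ is parallel to the normal of }K\text{ at }x.
\end{equation}

Suppose (1) fails. Then $y\mapsto Z(y)$ is a continuous map from a neighborhood of $0$ to $\partial K$. The normals $\nabla g(x)-y$ are close to $\nabla g(z)$. So by \eqref{normal} the map is injective on a neighborhood of $0$ in $\nabla g(z)^\perp$. By invariance of domain its image contains an open subset of $\partial K$. By Alexandrov's theorem, $\partial K$ has a second order expansion at some point of this subset. Its quadratic term is positive definite by \eqref{ball}. So $K$ is $(d-1)$-curved, a contradiction.

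Suppose (2) fails. For each hyperplane $H$ the set $\{y\mid Z(y)\cap H\neq\emptyset\}$ is closed. So for one of the given hyperplanes it contains a nonempty open set $O$ of small vectors. Let $h$ be a normal vector of $H$, let $y\in O$ and let $x\in Z(y)\cap H$. For small $t\neq0$ the set $Z(y+th)$ meets $H$, and on $H$ the functions minimized for $y$ and $y+th$ differ by a constant. Hence $x\in Z(y+th)$. By \eqref{normal}, $H$ is the supporting hyperplane at $x$, so $H\cap K=\{x\}$. Thus the same point $x$ lies in $Z(y)$ for all $y\in O$. By \eqref{normal} the open set $O$ lies on a line, which contradicts $d\geq2$.
\end{proof}

\subsection{Realization by a pencil}

\begin{rem}\label{kergin} (Kergin interpolation \cite{Ke,Mi})
We have no control over the distances between the new zeros, so we need interpolation estimates that do not depend on them. For nodes $z_0,\dots,z_k$ in a closed ball $\Omega$, not necessarily distinct, and $\varphi\in C^{k+1}(\Omega)$, put
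\[
\mathcal I\varphi(x)=\sum_{j=0}^k\int_{\Delta_j}D^j\varphi\Big(\sum_{i=0}^jt_iz_i\Big)[x-z_0,\dots,x-z_{j-1}]\,dt.
\]
Here $\Delta_j$ is the standard simplex, with volume $1/j!$. Then $\mathcal I\varphi$ is a polynomial of degree at most $k$. The error $\varphi(x)-\mathcal I\varphi(x)$ is the term with $j=k+1$ and $z_{k+1}=x$. Hence
\[
|\varphi(x)-\mathcal I\varphi(x)|\leq C\|\varphi\|_{C^{k+1}(\Omega)}\prod_{i=0}^k|x-z_i|
\]
with $C$ independent of the nodes. The formula also shows that, as all nodes tend to $p$, the operator $\mathcal I$ on $C^{k+1}(\Omega)$ tends in norm to the Taylor operator of order $k$ at $p$.
\end{rem}

\begin{proposition}\label{flatcase}
If $K$ is smooth and not $(d-1)$-curved, then $K$ has a contact system with a full circuit.
\end{proposition}

\begin{proof}
Put $\nu=2d+3$, and let $\Pi$ be the space of real polynomials on $\R^d$ of degree at most $2\nu$.

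\emph{Step 1: Choice of the diagonal entries.} Fix $p\in K$. For small $y$ the affine function $1-\langle y,x-p\rangle$ is positive on $K$. Its reciprocal has the Taylor polynomial $\sum_{j\leq2\nu}\langle y,x-p\rangle^j$ at $p$. These polynomials span $\Pi$, since the monomials in $y$ are independent. The spanning property of finitely many such reciprocals is open in $p$. By compactness there are affine functions $L_1,\dots,L_m$, positive on $K$, such that at every $p\in K$ the Taylor polynomials of the $1/L_j$ span $\Pi$. In particular the $\nabla L_j$ span $\R^d$. So $g=\sum_j1/L_j$ has positive definite Hessian wherever all $L_j$ are positive.

The body $K$ is not a polytope, so it has $m$ distinct exposed points $p_1,\dots,p_m$. Let $\ell_a$ be affine with $\ell_a(p_a)=0$ and $\ell_a>0$ on $K\setminus\{p_a\}$. Fix disjoint closed balls $\Omega_a$ centered at $p_a$ on which all $L_j$ and all $\ell_b$ with $b\neq a$ are positive. From now on $\ep>0$ is small, and all constants are independent of $\ep$.

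\emph{Step 2: Splitting.} Put $t_a=-\min_{K\cap\Omega_a}(\ell_a-\ep g)=O(\ep)$. The minimizers tend to $p_a$ as $\ep\to0$. Apply Lemma \ref{split} successively to the functions $\ell_a+t_a-\ep g$. We obtain functions $q_a$ with $\|q_a\|_{C^{2\nu+1}(\Omega_a)}\leq\ep$ and sets $Z_a\subseteq K$ of $\nu$ points such that
\begin{equation}\label{scalar}
\ell_a+t_a-\ep(g-q_a)\geq0\quad\text{on }K\cap\Omega_a,\quad\text{with equality on }Z_a.
\end{equation}
The union of the $Z_a$ is in general position, and $Z_a$ shrinks to $p_a$ as $\ep\to0$. Put $\pi_a(x)=\prod_{z\in Z_a}|x-z|^2$.

\emph{Step 3: The pencil.} Let $\gamma\in\R^{m\times m}$, with columns $\gamma_a$, be close to the all-ones matrix $\mathbf 1$. Define the pencil of size $n=2m$
\[
\Phi_\gamma=\begin{pmatrix}\diag(L_j)&\sqrt\ep\,\gamma\\ \sqrt\ep\,\gamma^T&\diag(\ell_a+t_a)\end{pmatrix}.
\]
On $\Omega_a$, deleting the row and column of $\ell_a+t_a$ leaves a positive definite matrix. Its Schur complement is $\ell_a+t_a-\ep g_a(\cdot,\gamma)$, where
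\[
g_a(\cdot,\gamma)=\gamma_a^T\Big(\diag(L_j)-\ep\sum_{b\neq a}\frac{\gamma_b\gamma_b^T}{\ell_b+t_b}\Big)^{-1}\gamma_a=\sum_j\frac{\gamma_{ja}^2}{L_j}+O(\ep).
\]
The error estimate also holds for each derivative in $x$ and $\gamma$.

Let $\mathcal I_a$ be the Kergin operator whose $2\nu+1$ nodes are $p_a$ and the points of $Z_a$, the latter taken twice. Consider the map
\[
\Lambda_\ep(\gamma)=(\mathcal I_ag_a(\cdot,\gamma))_{a=1}^m\in\Pi^m.
\]
As $\ep\to0$ it converges in $C^1$ near $\mathbf 1$ to the map whose $a$-th component is the Taylor polynomial of $\sum_j\gamma_{ja}^2/L_j$ at $p_a$. By Step 1 this limit is a submersion at $\mathbf 1$. The point $(\mathcal I_a(g-q_a-\ep\pi_a))_a$ has distance $O(\ep)$ from $\Lambda_\ep(\mathbf 1)$. By the inverse function theorem it equals $\Lambda_\ep(\gamma)$ for some $\gamma=\mathbf 1+O(\ep)$, and $\Lambda_\ep$ is a submersion at this $\gamma$. Fix it.

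\emph{Step 4: Positivity.} The function $r_a=g_a(\cdot,\gamma)-g+q_a+\ep\pi_a$ has norm $O(\ep)$ in $C^{2\nu+1}(\Omega_a)$ and satisfies $\mathcal I_ar_a=0$. By Remark \ref{kergin} we have $|r_a(x)|\leq C\ep|x-p_a|\pi_a(x)$. The Schur complement equals
\[
\big(\ell_a+t_a-\ep(g-q_a)\big)+\ep(\ep\pi_a-r_a).
\]
By \eqref{scalar} it vanishes on $Z_a$, and it is at least $\frac12\ep^2\pi_a$ at all $x\in K\cap\Omega_a$ with $|x-p_a|\leq1/(2C)$. These neighborhoods of the $p_a$ do not depend on $\ep$. On the rest of $K$, the pencil $\Phi_\gamma$ tends uniformly to $\diag(L_j)\oplus\diag(\ell_a)$, which has a positive lower bound there. So for small $\ep$ the pencil $\Phi_\gamma$ is positive and is singular exactly on $\bigcup_aZ_a$, with one-dimensional kernels.

\emph{Step 5: Independence.} For $z\in Z_a$ let $w_z$ be the kernel vector whose coordinate at $\ell_a+t_a$ is $1$. The Schur complement at $z$ is the minimum of $w^*\Phi_\gamma(z)w$ over all $w$ with that coordinate equal to $1$. So its derivative in a direction $\dot\gamma$ is $w_z^*\dot\Phi w_z$, where the matrix $\dot\Phi$ depends only on $\dot\gamma$ and not on $z$. The operator $\mathcal I_a$ preserves values on $Z_a$, and polynomials in $\Pi$ take arbitrary values on $Z_a$. Since $\Lambda_\ep$ is a submersion at $\gamma$, the numbers $w_z^*\dot\Phi w_z$ can be prescribed arbitrarily. Hence the $w_zw_z^*$ are linearly independent.

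After normalizing the $w_z$ we have a contact system with $\Theta=0$. Its $N=\nu m>(d+1)n$ points are in general position. By Remark \ref{count} it has a full circuit.
\end{proof}

\begin{theo}\label{main} (Universality for smooth bodies)
Let $K$ be a smooth convex body of dimension $d\geq3$. Then $\cS_K$ is universal and not exact, and $A(K)$ fails the lifting property. All conclusions of Corollary \ref{unique} and Theorem \ref{nonexact} hold.
\end{theo}

\begin{proof}
There is a contact system with a full circuit, by Theorem \ref{curved} if $K$ is $(d-1)$-curved and by Proposition \ref{flatcase} otherwise. Apply Theorems \ref{universal} and \ref{nonexact}.
\end{proof}

\section{Examples}\label{secex}

\begin{exar}\label{pentagon} (Pentagon)
Let $K$ be a pentagon inscribed in the unit circle, with $0$ in its interior. Then the three-dimensional system $\cS_K$ is universal. No two-dimensional operator system is universal.
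\end{exar}

\begin{proof}
Identify $\R^2$ with $\C$ and put $\Phi(\zeta)=\begin{pmatrix}1&-\bar\zeta\\-\zeta&1\end{pmatrix}$. This pencil is positive on $K$. It is singular exactly at the five vertices, with kernel vector $w=(1,\zeta)/\sqrt2$. As functions on the circle, the entries of $\hat\zeta\otimes ww^*$ have the same span as $\zeta^{-2},\dots,\zeta^2$. So (C1) holds by Vandermonde's determinant. The entries of $\hat\zeta\otimes w$ have the same span as $\zeta^{-1},1,\zeta,\zeta^2$. So any four of these five vectors are independent, while all five are dependent. The vertices thus form a full circuit, and Theorem \ref{universal} applies.

The only two-dimensional operator system is $\C^2$, and its maximal $C^*$-algebra is $C[0,1]$.
\end{proof}

\begin{exar} (Lorentz and positive semidefinite cones)
Theorem \ref{main} applies to the unit ball of $\ell_p^d$ for $1<p<\infty$ and $d\geq3$. For $p=2$ this covers the Lorentz cones of dimension at least $4$. Corollary \ref{manifold} applies to the complex density matrices of size $k\geq2$ and the real ones of size $k\geq3$, with the origin placed at $I/k$, because the pure states form a projective space of dimension at least $2$. In particular $\OMAX(\C^{k\times k})$ is not exact for $k\geq2$. Its $C^*$-envelope is the universal $C^*$-algebra generated by the range of a unital positive map on $\C^{k\times k}$.
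\end{exar}

\begin{exar} (Robust entanglement with separable compressions)
There is $\ep>0$ such that for every $k\geq2$ there are $n\in\N$ and a state $\varrho$ on $\C^2\otimes\C^n$ with the following properties. All compressions of the second factor of $\varrho$ to dimension at most $k$ are separable, and the noisy state $(\varrho+\frac{\ep}{2n}I)/(1+\ep)$ is entangled. The statement with $\ep=0$ is the theorem of \cite{N} for a qubit.
\end{exar}

\begin{proof}
Let $K$ be the unit ball of $\R^3$ and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. A tuple $X$ lies in $r\cM$ if and only if $rI+\sum_j\sigma_j\otimes X_j$ is separable. By Theorems \ref{main} and \ref{nonexact}(b) there is $X\in\cM_k\setminus(1+\ep)\cM$, say of size $n$. Put $\varrho=\frac1{2n}(I+\sum_j\sigma_j\otimes X_j)$. Every vector of $\C^2\otimes\C^n$ lies in $\C^2\otimes E$ for a subspace $E$ of dimension at most $2$. Hence $\varrho\succeq0$, and $\varrho$ has the required properties.
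\end{proof}

\begin{exar}\label{sharp} (Sharpness of the dimension bounds)
Let $K$ be the convex hull of the curve $\{(\zeta,\dots,\zeta^m)\mid|\zeta|=1\}\subseteq\C^m$. By the solution of the truncated trigonometric moment problem for matrices, $\cM$ is the free spectrahedron defined by a Toeplitz pencil of size $m+1$. So $\cS_K$ embeds into a matrix algebra. It is exact, and by Corollary \ref{unique}(a) it is not universal. Hence Corollaries \ref{manifold} and \ref{semialg} fail for curves. The case $m=1$ is the disc, which shows that Theorem \ref{main} fails for $d=2$.
\end{exar}

\begin{thebibliography}{DDSS}

\bibitem[A1]{A1} W. Arveson, \emph{Subalgebras of $C^*$-algebras II}, Acta Math. 128 (1972).

\bibitem[A2]{A2} W. Arveson, \emph{The noncommutative Choquet boundary}, J. Amer. Math. Soc. 21 (2008).

\bibitem[Be]{Be} J.-P. Benz\'ecri, \emph{Sur les vari\'et\'es localement affines et localement projectives}, Bull. Soc. Math. France 88 (1960).

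\bibitem[BCR]{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[BO]{BO} N. Brown, N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem[DN]{DN} M. Dannem\"uller, T. Netzer, \emph{On subhomogeneous operator systems}, arXiv:2606.25531.

\bibitem[Da]{Da} K. Davidson, \emph{$C^*$-algebras by example}, Amer. Math. Soc., 1996.

\bibitem[DDSS]{DDSS} K. Davidson, A. Dor-On, O. Shalit, B. Solel, \emph{Dilations, inclusions of matrix convex sets, and completely positive maps}, Int. Math. Res. Not. (2017).

\bibitem[EW]{EW} E. Effros, S. Winkler, \emph{Matrix convexity: operator analogues of the bipolar and Hahn-Banach theorems}, J. Funct. Anal. 144 (1997).

\bibitem[FNT]{FNT} T. Fritz, T. Netzer, A. Thom, \emph{Spectrahedral containment and operator systems with finite-dimensional realization}, SIAM J. Appl. Algebra Geom. 1 (2017).

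\bibitem[HK]{HK} K.-C. Ha, S.-H. Kye, \emph{Separable states with unique decompositions}, Comm. Math. Phys. 328 (2014).

\bibitem[Ham]{Ham} M. Hamana, \emph{Injective envelopes of operator systems}, Publ. Res. Inst. Math. Sci. 15 (1979).

\bibitem[Har]{Har} S. Harris, \emph{Ubiquity of counterexamples to the Smith-Ward problem}, arXiv:2607.11001.

\bibitem[HKM]{HKM} J. W. Helton, I. Klep, S. McCullough, \emph{The tracial Hahn-Banach theorem, polar duals, matrix convex sets, and projections of free spectrahedra}, J. Eur. Math. Soc. 19 (2017).

\bibitem[HRS]{HRS} A. Humeniuk, C. Ramsey, M. Scherer, \emph{A $C^*$-cover lattice dichotomy}, arXiv:2601.05088.

\bibitem[Ka1]{Ka1} A. Kavruk, \emph{Nuclearity related properties in operator systems}, J. Operator Theory 71 (2014).

\bibitem[Ka2]{Ka2} A. Kavruk, \emph{On a non-commutative analogue of a classical result of Namioka and Phelps}, J. Funct. Anal. 269 (2015).

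\bibitem[KPTT]{KPTT} A. Kavruk, V. Paulsen, I. Todorov, M. Tomforde, \emph{Quotients, exactness, and nuclearity in the operator system category}, Adv. Math. 235 (2013).

\bibitem[KS]{KS} M. Kennedy, E. Shamovich, \emph{Noncommutative Choquet simplices}, Math. Ann. 382 (2022).

\bibitem[Ke]{Ke} P. Kergin, \emph{A natural interpolation of $C^K$ functions}, J. Approx. Theory 29 (1980).

\bibitem[KW]{KW} E. Kirchberg, S. Wassermann, \emph{$C^*$-algebras generated by operator systems}, J. Funct. Anal. 155 (1998).

\bibitem[Kr]{Kr} T.-L. Kriel, \emph{An introduction to matrix convex sets and free spectrahedra}, Complex Anal. Oper. Theory 13 (2019).

\bibitem[Lu]{Lu} M. Lupini, \emph{The Kirchberg-Wassermann operator system is unique}, J. Math. Anal. Appl. 459 (2018).

\bibitem[Mi]{Mi} C. Micchelli, \emph{A constructive approach to Kergin interpolation in $\R^k$: multivariate B-splines and Lagrange interpolation}, Rocky Mountain J. Math. 10 (1980).

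\bibitem[N]{N} T. Netzer, \emph{Non-subhomogeneity of minimal operator systems over positive semidefinite and Lorentz cones}, arXiv:2608.24648.

\bibitem[PP]{PP} B. Passer, V. Paulsen, \emph{Matrix range characterizations of operator system properties}, J. Operator Theory 85 (2021).

\bibitem[PTT]{PTT} V. Paulsen, I. Todorov, M. Tomforde, \emph{Operator system structures on ordered spaces}, Proc. Lond. Math. Soc. 102 (2011).

\bibitem[RW]{RW} R. T. Rockafellar, R. Wets, \emph{Variational analysis}, Springer, 1998.

\bibitem[Sc]{Sc} M. Scherer, \emph{A three-dimensional operator system without the Smith-Ward property}, arXiv:2607.04274.

\bibitem[Sch]{Sch} R. Schneider, \emph{Convex bodies: the Brunn-Minkowski theory}, 2nd ed., Cambridge Univ. Press, 2014.

\bibitem[Wa]{Wa} S. Wassermann, \emph{On tensor products of certain group $C^*$-algebras}, J. Funct. Anal. 23 (1976).

\bibitem[Wo]{Wo} S. L. Woronowicz, \emph{Nonextendible positive maps}, Comm. Math. Phys. 51 (1976).

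\end{thebibliography}

\end{document}
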